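\documentclass[centertags,leqno,11pt]{article}

\usepackage{amsmath,amssymb,latexsym,theorem,a4wide}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}
}

\newcommand{\proof}{\noindent {\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill} $\Box$ \par\vspace{1ex}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}} \makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}

\numberwithin{equation}{section}

\title{A rigid family of $G_2$-motives\\ without exceptional rational fibres}
\author{Claude}
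\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\subsection*{Background.}
Serre asked in \cite[8.8]{Se94} for motives with exceptional motivic Galois group. Dettweiler and Reiter \cite{DR10} found such motives for $G_2$ among the fibres of a rigid local system on $S=\PP^1\setminus\{0,1,\infty\}$, and Yun \cite{Yu14} constructed families over $S$ for $G_2$, $E_7$ and $E_8$. In these constructions one first knows the monodromy group of the family. It then has to be decided which fibres inherit this group.

Two kinds of answers are known. By the open image theorem of Cadoret and Tamagawa \cite{CT12}, for a fixed prime $\ell$ only finitely many rational fibres have a smaller $\ell$-adic monodromy group. That theorem rests on the Mordell conjecture and does not determine the exceptions. Explicit fibres are obtained by prescribing ramification, a method introduced by Dettweiler and Katz in the appendix to \cite{DR10}. Dettweiler and Schmidt \cite{DS} applied it to the rigid $G_2$-local system $\mathcal V$ whose monodromy at $\infty$ has order $7$. They require the rational number $s$ to satisfy both of the following conditions:
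\begin{itemize}
\item[(a)] some prime $p\equiv 3,5 \bmod 7$ has $\nu_p(s)<0$ and $7\nmid\nu_p(s)$;
\item[(b)] some prime $q\neq 2,7$ has $\nu_q(s-1)>0$.
\end{itemize}
For such $s$ and $\ell\gg0$ they prove that the Galois image at $s$ is $G_2(\FF_\ell)$ modulo $\ell$ and is $\ell$-adically Zariski dense in $G_2$ (\cite{DS}, Theorems I and II). This gives motives of type $G_2$ over an at most quadratic extension of $\QQ(\zeta_7)$.

\subsection*{Aim and results of the paper.}
We show that this family has no exceptional rational fibre at all. The monodromy of $\mathcal V$ extends canonically to representations $\rho_\ell:\pi_1(S_\QQ)\to G_2(\ZZ_\ell)$ (Prop.~\ref{prop:descent}). Let $\rho_\ell^{(s)}:G_\QQ\to G_2(\ZZ_\ell)$ be the specialization at $s$.

\medskip
\noindent{\bf Theorem I.} {\it Let $s\neq0,1$ be any rational number.
\begin{itemize}
\item[\rm(i)] At least one of $\rho_2^{(s)}$ and $\rho_3^{(s)}$ has Zariski dense image in $G_2$.
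\item[\rm(ii)] The image of $\rho_\ell^{(s)}$ is all of $G_2(\ZZ_\ell)$ for a set of primes $\ell$ of density one.
\end{itemize}}

For all large primes, either one of the two conditions of \cite{DS} is enough:

\medskip
\noindent{\bf Theorem II.} {\it Let $s\neq0,1$ be any rational number and let $\ell$ be sufficiently large in terms of $s$. Then the Zariski closure of the image of $\rho_\ell^{(s)}$ is $G_2$ or a form of $\SL_3$. It is $G_2$ if {\rm(a)} or {\rm(b)} holds. If {\rm(a)} holds, the image is $G_2(\ZZ_\ell)$.}

\medskip
A single prime determines the motivic Galois group, so here the answer is complete:

\medskip
\noindent{\bf Corollary.} {\it For every rational $s\neq0,1$, the $\rho_\ell^{(s)}$ are the realizations of a motive $M_s$ for motivated cycles over $\QQ$ with rational coefficients. Its motivic Galois group is the split group $G_2$. This holds over $\QQ$ and over $\bar\QQ$, and also for absolute Hodge cycles.}

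\medskip
The Tate conjecture then predicts Zariski density for every pair $(s,\ell)$, and we do not prove this. For $\ell\gg0$, the only case left open is the group $\SL_3$ for those $s=1\pm2^a7^b/m$ that violate (a).

The proof of Theorem I(i) is Diophantine. Modulo $2$, the local system is the Chebyshev cover of degree $7$. If its fibre over $s$ has no rational point, a drop in monodromy produces a rational point on a cover of degree $64$, which is visible modulo $4$. We control these points through an elliptic curve of rank $0$, by Mazur's formal immersion argument \cite{Ma78}. If the Chebyshev fibre has a rational point, two classical Thue equations leave nine values of $s$. These are settled modulo $3$.

Reductions modulo $2$ of other $G_2$-families were studied by Roberts \cite{Ro}. The passage from one prime to a set of density one follows ideas of Larsen and Pink \cite{LP92}; Dai \cite{Dai26} has recently carried out such a passage for automorphic systems of type $G_2$. The use of potential automorphy in Theorem II follows Calegari--Gee \cite[\S2]{CG13} and Hui \cite{Hu23}.

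\section{The local system and its reductions}

\subsection{The basic objects.}\label{sect:basic}
Let $t$ be the coordinate on $S$ and let $\zeta$ be a primitive $7$th root of unity. We take the following from \cite[\S2.1 and Prop.~4.1]{DS}, which builds on \cite[Ch.~8]{Ka96} and \cite{DR10}. There is a smooth projective family $X\to S$ over $\QQ$, with a relative normal crossing divisor $\bigcup D_i$ and an action of $\boldsymbol\mu_{14}$, such that $\mathcal V$ is the eigenspace of a faithful character of $\boldsymbol\mu_{14}$ on
$$\ker\Big(H^6(X_t)\to\bigoplus_iH^6(D_{i,t})\Big).$$
It has rank $7$, and its geometric monodromy is Zariski dense in $G_2$. Its local monodromies at $0,1,\infty$ have the Jordan forms
\begin{equation}\label{eq:jordan}
{\rm diag}(-1,-1,-1,-1,1,1,1),\qquad {\bf U}(3)\oplus{\bf U}(2)\oplus{\bf U}(2),\qquad{\rm diag}(1,\zeta,\dots,\zeta^6),
\end{equation}
where ${\bf U}(k)$ is a unipotent block of size $k$. For each $\ell$, its $\ell$-adic version is lisse on $S$ over $\ZZ[\zeta,1/14\ell]$. We write $\mathcal H$ for the sum of the eigenspaces of all six faithful characters. It is defined over $\QQ$ and has rational coefficients.

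\begin{lem}\label{lem:rigid}
Over an algebraically closed field of characteristic $\neq2,7$, consider two triples in $\GL_7$ with product $1$ and Jordan forms \eqref{eq:jordan}. If one of them is irreducible, they are conjugate.
\end{lem}

\proof
The three centralizers have dimensions $25$, $19$ and $7$, whose sum exceeds $49$. Scott's inequality \cite{Sc77}, applied to the linear maps between the two modules, gives a nonzero homomorphism in one direction. By irreducibility it is an isomorphism.
\Endproof

\subsection{An integral model over $\QQ$.}
Let $\Lambda$ be the lattice with basis $e_0,e_1,e_1',e_2,e_2',e_3,e_3'$. As in \cite{As87}, we realize the split group $G_2$ as the stabilizer of the alternating trilinear form and the quadratic form
$$f=\sum_{i=1}^3x_0\wedge x_i\wedge x_i'+x_1\wedge x_2\wedge x_3+x_1'\wedge x_2'\wedge x_3',\qquad Q=\sum_{i=1}^3x_ix_i'-x_0^2.$$
Let $\langle\ ,\ \rangle$ be the bilinear form of $Q$. Let $g_0$ negate $e_0$ and exchange $e_i$ with $e_i'$. Let $g_1=\exp N$, where $N$ kills $e_1,e_2',e_3'$ and
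$$Ne_1'=e_0+e_2',\qquad Ne_0=2e_1,\qquad Ne_2=e_3'-e_1,\qquad Ne_3=-e_2'.$$
Substitution shows that $g_0$ fixes $f$ and $Q$, and that $N$ annihilates them. We have $N^2x=2\langle e_1,x\rangle e_1$, so $g_1$ preserves $\Lambda$. Put $h=g_0g_1$, $g_\infty=h^{-1}$ and $v_j=h^je_1$. In coordinates, $v_0=e_1$, $v_1=e_1'$ and
$$\begin{array}{lll}
v_2=(-1,1,1,1,0,0,0),&v_3=(0,1,-1,1,1,1,0),&v_4=(1,-1,-1,-1,1,1,1),\\
v_5=(0,-1,1,-1,-1,0,1),&v_6=(-1,1,1,0,-1,0,0),&v_7=v_0.
\end{array}$$
So the $v_j$, $j\in\ZZ/7$, form a basis of $\Lambda$ which $h$ permutes cyclically. The triple $(g_0,g_1,g_\infty)$ therefore has the Jordan forms \eqref{eq:jordan} in every characteristic $\neq2,7$. By Lem.~\ref{lem:rigid} it is the monodromy triple of $\mathcal V$. We write $G_2(\ZZ_\ell)$ for the stabilizer of $\Lambda_\ell=\Lambda\otimes\ZZ_\ell$ in $G_2(\QQ_\ell)$.

\begin{prop}\label{prop:descent}
For every $\ell$, the geometric monodromy on $\Lambda_\ell$ extends to a representation $\rho_\ell:\pi_1(S_{\ZZ[1/14\ell]})\to G_2(\ZZ_\ell)$. For fixed $s\in S(\QQ)$ the following holds.
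\begin{itemize}
\item[\rm(i)] The $\rho_\ell^{(s)}$ form a compatible system with rational Frobenius polynomials.
\item[\rm(ii)] They are de Rham, with Hodge--Tate weights bounded independently of $\ell$, and crystalline for $\ell\gg0$. Over a number field independent of $\ell$, inertia at the places prime to $\ell$ acts unipotently.
\item[\rm(iii)] The Hodge--Tate weights of $\rho_\ell^{(s)}$ are not all zero. In particular its image is infinite.
\end{itemize}
\end{prop}

\proof
The six eigenspaces in $\mathcal H$ are Galois conjugates of $\mathcal V$, so $\mathcal H\cong\Lambda\otimes\QQ^6$ as a topological local system. Since $G_2$ has no centre and no outer automorphisms, its normalizer in $\GL(\Lambda\otimes\QQ^6)$ is $G_2\times\GL_6$. The group $\pi_1(S_\QQ)$ acts on $\mathcal H\otimes\QQ_\ell$ through this normalizer. Let $\rho_\ell$ be the first component. Over $\QQ(\zeta)$ it is the projective representation attached to $\mathcal V$, so it is unramified on $S_{\ZZ[1/14\ell]}$.

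A decomposition group at $t=1$ surjects onto $G_\QQ$ and multiplies $N$ by the cyclotomic character. By the formula for $N^2$, it multiplies $v_0$ by units. As $\Lambda_\ell$ is spanned by the geometric orbit of $v_0$, it is preserved by $\rho_\ell$.

(i) Let $p\nmid14\ell\ell'$ and choose an isomorphism $\bar\QQ_\ell\cong\bar\QQ_{\ell'}$. On $S_{\FF_p}$, the sheaf $\rho_\ell$ is tame and geometrically irreducible, with local monodromy \eqref{eq:jordan}. By \cite[VII.5, VII.6]{La02} there is an $\ell'$-adic sheaf with corresponding Frobenius polynomials and local monodromy. By Lem.~\ref{lem:rigid} it is a twist of $\rho_{\ell'}$ by a character. Both sheaves are self-dual with trivial determinant, so the square and the $7$th power of this character are trivial. Hence the Frobenius polynomials of $\rho_\ell$ and $\rho_{\ell'}$ correspond under every such isomorphism. They are therefore rational and equal.

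(ii) The representation $\Lambda\otimes\QQ$ of $G_2\times\GL_6$ occurs in a fixed tensor construction on $\Lambda\otimes\QQ^6$. So these properties are inherited from $H^6(X_s)$, where they follow from the $p$-adic comparison theorems and de Jong's alterations.

(iii) Over $\QQ(\zeta)$, each eigenspace in $\mathcal H_s$ is a twist of $\rho_\ell^{(s)}$. If all weights of $\rho_\ell^{(s)}$ were zero, the functoriality of the Hodge--Tate decomposition would force each eigenspace to have a single Hodge type. A polarization would then give a definite Hermitian form on $\mathcal V$ invariant under monodromy. This is impossible, because $g_1\neq1$ is unipotent.
\Endproof

\subsection{Reduction modulo $2$ and $4$.}\label{sect:mod2}
Write $\bar v_j$ for $v_j$ modulo $2$. Put
$$c(Y)=Y^3+Y^2-2Y-1,\qquad F_t(Y)=(Y-2)\,c(Y)^2-4(t-1).$$
If $4t-2=x^7+x^{-7}$, the roots of $F_t$ are $Y_j=\zeta^jx+\zeta^{-j}x^{-1}$. So $F_t=0$ is the Chebyshev cover of $S$. Its geometric Galois closure is the $x$-line, with dihedral group $D$ of order $14$.

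We will twice use that a cover of $S_{\bar\QQ}$ without automorphisms has at most one model over $\QQ$.

\begin{lem}\label{lem:mod2}
{\rm(i)} The group $\pi_1(S_\QQ)$ permutes the $\bar v_j$ by affine maps of $\ZZ/7$, and this action is isomorphic to its action on the roots of $F_t$. For $s\in S(\QQ)$, the Galois group of $F_s$ contains an element of order $3$. Either $F_s$ has exactly one rational root, or it has none and the Galois group contains the Frobenius group $7{:}3$.

{\rm(ii)} If $\gamma\in{\rm im}(\rho_2)$ sends $\bar v_0$ to $\bar v_i$, then
$$\gamma N\gamma^{-1}\,\bar v_j=\bar v_j+\bar v_{2i-j}+\bar v_i\qquad(j\neq i).$$
\end{lem}

\proof
We have $g_1^2\equiv1+2N \bmod 4$. So modulo $2$ both $g_0$ and $g_1$ are involutions, and $g_1$ inverts $h$. Since $g_1v_0=v_0$, we get $g_1\bar v_j=\bar v_{-j}$. Thus the $\bar v_j$ form a geometric orbit. The decomposition group at $1$ fixes $\bar v_0$, so this orbit is stable under $\pi_1(S_\QQ)$. The resulting cover is geometrically the Chebyshev cover, which has no automorphisms. The arithmetic group normalizes $D$, so it acts by affine maps.

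Since $Y_{j+1}+Y_{j-1}=(\zeta+\zeta^{-1})Y_j$, the splitting field of $F_s$ has degree divisible by $3$. An affine map of order $3$ has exactly one fixed point, and an affine group of order prime to $7$ has a common fixed point. This proves (i).

For (ii) we may assume $\gamma=1$. Then use $Nx=g_1x-x-\langle v_0,x\rangle v_0$ and the fact that $\langle v_0,v_j\rangle=\pm1$ for $j\neq0$.
\Endproof

Let $H\subset\PP^6$ be the curve over $\ZZ[1/14]$, with coordinates $u_k$ for $k\in\ZZ/7$, on which
$$\Big(\sum_ku_kT^k\Big)^2\equiv AT-BT^{-1}\pmod{T^7-1}.$$
Here $A$ and $-B$ are by definition the coefficients of $T$ and $T^{-1}$ in the square, and the other five coefficients are required to vanish. In the coordinates $r_j=\sum_ku_k\zeta^{jk}$ this reads
\begin{equation}\label{eq:H}
r_j^2=\zeta^jA-\zeta^{-j}B\qquad(j\in\ZZ/7).
\end{equation}
So $H$ is smooth. Via $x=A/B$, it is geometrically the maximal abelian cover of exponent $2$ of the $x$-line branched only at $x^7=1$.

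The substitutions $T\mapsto\zeta T$ and $T\mapsto T^{-1}$ define an action of $D=\boldsymbol\mu_7\rtimes\ZZ/2$, which permutes the $r_j$ by the maps $j\mapsto\pm j+b$. Let $Z=H/D$. This is a smooth projective curve over $\ZZ[1/14]$, and $4t-2=x^7+x^{-7}$ defines a map $t:Z\to\PP^1$ of degree $64$.

Let $\mathcal T$ be the set of linear forms $\Lambda\to\ZZ/4$ that are odd on every $v_j$, taken up to sign.

\begin{lem}\label{lem:mod4}
The cover of $S_\QQ$ given by the action of $\rho_2$ on $\mathcal T$ is the restriction of $Z$ to $S_\QQ$.
\end{lem}

\proof
Identify $\mathcal T$ with $\{\pm1\}^7/\pm1$ by evaluating on the $v_j$. By Lem.~\ref{lem:mod2}, the action is by signed permutations, and $g_1^2$ changes exactly the signs at $j\neq0$. The conjugates of $g_1^2$ generate all sign changes. Hence the geometric group is $(\ZZ/2)^6\rtimes D$.

The elements $g_0$ and $g_\infty$ have the same orders in this group as in $D$. So the Galois closure is a $(\ZZ/2)^6$-cover of the $x$-line branched only over $t=1$, and therefore equals $H$. A point stabilizer is a complement to $(\ZZ/2)^6$. The complements are the normalizers of the Sylow $7$-subgroups, so they are conjugate and self-normalizing. Thus the cover is geometrically $H/D$ and has no automorphisms.
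\Endproof

\subsection{Reduction modulo $3$.}
Put $m(w)=w^3+4w^2+10w+6$ and $n(w)=4w^2+13w+32$, and let
$$R_t(w)=m(w)^3+\tfrac{27}{4}(t-1)\,n(w).$$
One has $4R_0(w)=w(2w^4+12w^3+42w^2+70w+63)^2$. So $R_t=0$ is a cover of $S$ of degree $9$ with cycle types $2^41$, $3^3$ and $7\,1^2$ at $0,1,\infty$. This is Goursat's cover (see \cite[\S5.3]{El98}). Its geometric group is $\PSL_2(8)$, so its arithmetic group lies in ${\rm P\Gamma L}_2(8)$.

\begin{lem}\label{lem:mod3}
If the Galois group of $R_s$ contains a Borel subgroup $2^3{:}7$ of $\PSL_2(8)$, then $\rho_3^{(s)}$ is absolutely irreducible and its image contains $(\ZZ/2)^3$.
\end{lem}

\proof
In the permutation module $\FF_3^9$, take the vectors of sum zero modulo the constants. On this $7$-dimensional module the three cycle types have the Jordan forms \eqref{eq:jordan}. For $g$ of type $3^3$, this is because $g-1$ and $(g-1)^2$ have ranks $4$ and $1$. The restriction to $2^3$ is the sum of the seven nontrivial characters, so $2^3{:}7$ acts absolutely irreducibly.

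By Lem.~\ref{lem:rigid} the module is geometrically isomorphic to $\Lambda/3\Lambda$. By Schur's lemma, the two actions of $\pi_1(S_\QQ)$ differ by a character. So $\rho_3^{(s)}$ is absolutely irreducible modulo $3$. As $G_2(\FF_3)$ contains no nontrivial scalar, the image modulo $3$ is isomorphic to the Galois group of $R_s$. Finally, $(\ZZ/2)^3$ lifts through the pro-$3$ kernel of reduction.
\Endproof

\section{Specializations of $\rho_2$ and $\rho_3$}

In this section we prove Theorem I(i), in the following more precise form.

\begin{thm}\label{thm:dense}
Let $s\in\QQ\setminus\{0,1\}$. If $1-s$ is not one of the nine numbers
\begin{equation}\label{eq:nine}
\frac12,\quad\frac{11}{2\cdot3^{14}},\quad\frac14,\quad\frac34,\quad\frac{19}{4\cdot5^7},\quad\frac{7^3}{4\cdot3^7},\quad\frac5{2^9},\quad\frac{7^3}{2^9},\quad\frac3{2^{16}},
\end{equation}
then $\rho_2^{(s)}$ has Zariski dense image in $G_2$. In these nine cases, $\rho_3^{(s)}$ has Zariski dense image.
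\end{thm}

We will use the following criterion.

\begin{lem}\label{lem:criterion}
Suppose that $\rho_\ell^{(s)}$ is absolutely irreducible. Suppose also that its image contains $7{:}3$, or $(\ZZ/2)^3$, or a unipotent element with Jordan blocks of sizes $3,2,2$. Then the image is Zariski dense in $G_2$.
\end{lem}

\proof
Let $G$ be the Zariski closure over $\bar\QQ_\ell$. By Prop.~\ref{prop:descent}(iii), $G^0\neq1$. If $G^0$ were reducible, it would act by seven conjugate characters, since $7$ is prime. Every torus in $G_2$ has the weight $0$, so all these characters would be trivial. Hence $G^0$ is irreducible. It is therefore $G_2$ or the principal $\PGL_2$, which is its own normalizer. The latter contains neither of the two finite groups, and its nontrivial unipotent elements have a single Jordan block.
\Endproof

\subsection{The contribution of inertia.}
Apart from the statement about the root of $F_s$, the next lemma is the argument of \cite[Lem.~3.1 and Rem.~3.3]{DS}.

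\begin{lem}\label{lem:inertia}
Let $p\nmid14\ell$ be a prime and fix a place of $\bar\QQ$ above $p$, with inertia group $I_p$.

{\rm(i)} If $k=\nu_p(s-1)>0$, then $\rho_\ell^{(s)}(I_p)$ contains $\gamma g_1^k\gamma^{-1}$ for some $\gamma\in{\rm im}(\rho_\ell)$. For $\ell=2$, the root of $F_s$ corresponding to $\gamma\bar v_0$ is congruent to $2$ at this place.

{\rm(ii)} If $\nu_p(s)$ is negative and prime to $7$, then $\rho_\ell^{(s)}(I_p)$ is generated by a conjugate of $g_\infty$. A Frobenius lift raises it to the $p$th power.
\end{lem}

\proof
Let $\mathcal O=W(\bar\FF_p)$, and let $z=t-1$ in case (i) and $z=1/t$ in case (ii). By Abhyankar's lemma, $\mathcal O[[z]][1/z]$ has fundamental group $\hat\ZZ^{(p')}(1)$. A suitable generator maps under $\rho_\ell$ to a conjugate of $g_1$, resp.\ $g_\infty$. Evaluation at $s$ maps $I_p$ onto the $\nu_p(z(s))$th powers in this group. This gives the claims on inertia, and Frobenius acts on tame inertia by $p$th powers.

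Since $c(2)=7$ is a unit, Hensel's lemma gives a root of $F_t$ in $\mathcal O[[t-1]]$ congruent to $2$. This root is fixed by $\gamma g_1\gamma^{-1}$, whose only fixed point among the $\bar v_j$ is $\gamma\bar v_0$.
\Endproof

The logarithm of $\gamma g_1^k\gamma^{-1}$ recovers $\gamma N\gamma^{-1}$, however divisible $k$ is by $2$. We can then compute with this operator modulo $2$.

\begin{prop}\label{prop:unipotent}
Let $q\neq2,7$ be a prime with $\nu_q(s-1)>0$. Suppose that no rational root of $F_s$ is congruent to $2$ modulo $q$. Then $\rho_2^{(s)}$ has Zariski dense image.
\end{prop}

\proof
Take $\gamma$ as in Lem.~\ref{lem:inertia}(i), and put $N'=\gamma N\gamma^{-1}$ and $v'=\gamma v_0$. Every Galois stable subspace is stable under $N'$. The root corresponding to $\bar v'$ is irrational. By Lem.~\ref{lem:mod2}(i) it is moved by an element of order $3$ of the Galois group. After an affine change of labels, $\bar v'=\bar v_1$ and the Galois group contains $j\mapsto2j$.

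Let $M\subset\Lambda\otimes\QQ_2$ be the Galois module generated by $v'$. The reduction of $M\cap\Lambda_2$ contains $\bar v_1,\bar v_2,\bar v_4$. By Lem.~\ref{lem:mod2}(ii) it also contains
$$N'\bar v_2=\bar v_2+\bar v_0+\bar v_1,\qquad N'\bar v_4=\bar v_4+\bar v_5+\bar v_1.$$
So it contains $\bar v_0$ and $\bar v_5$, and then $\bar v_3$ and $\bar v_6$. Hence $v'$ generates the whole space.

Now let $M'$ be any Galois stable subspace over $\bar\QQ_2$. If $\langle v',M'\rangle\neq0$, then $v'\in N'^2M'\subset M'$, so $M'$ is everything. Otherwise $v'\in M'^\perp$, so $M'=0$. Thus $\rho_2^{(s)}$ is absolutely irreducible, and Lem.~\ref{lem:criterion} applies.
\Endproof

\subsection{Rational points on $Z$.}

\begin{prop}\label{prop:points}
If $s\in\QQ\setminus\{0,1\}$ lies under a rational point of $Z$, then $\nu_5(s-1)>0$ or $s=1+63^2/2^8$.
\end{prop}

\proof
{\bf(i) A map to an elliptic curve.} Let $\alpha=\zeta+\zeta^2+\zeta^4$, so that $\alpha-\bar\alpha=\sqrt{-7}$. On $H$ put
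$$\xi=\frac{r_1^2+r_2^2+r_4^2}{r_0^2}=\frac{\alpha x-\bar\alpha}{x-1},\qquad\eta=\frac{r_1r_2r_4}{r_0^3}.$$
By \eqref{eq:H} we have $\eta^2=(x^3-\bar\alpha x^2+\alpha x-1)/(x-1)^3$. Substituting $x=(\xi-\bar\alpha)/(\xi-\alpha)$ shows that $\psi=(\xi,\eta)$ maps $H$ to the elliptic curve
$$E:\quad-7\eta^2=\xi^3+5\xi^2+6\xi+1.$$
In the coordinates $(\xi',\eta')=(-7\xi-12,49\eta)$ this is $\eta'^2=\xi'^3+\xi'^2-114\xi'-127$, the curve 196B1 of \cite{Cr97}. It has $E(\QQ)\cong\ZZ/3$. In particular $E(\QQ)$ injects into $E(\FF_5)$, which consists of the origin and $(\xi,\eta)=(1,\pm1)$.

The formula for $\psi$ is invariant under $r_j\mapsto r_{2j}$. So ${\rm Gal}(\QQ(\zeta)/\QQ)$ permutes the fourteen maps $\psi\circ d$ with $d\in D$. Their sum in $E$ therefore defines a morphism $\Phi:Z\to E$ over $\QQ$. It extends over $\ZZ_5$ by the N\'eron mapping property.

Put $\Omega=(B\,dA-A\,dB)/\prod_jr_j$. The rotations in $D$ fix $\Omega$ and the reflections negate it. We have $\psi^*(d\xi/\eta)=-\sqrt{-7}\,r_3r_5r_6\,\Omega$. Summing over $D$ and inserting $r_j=\sum_k u_k\zeta^{jk}$ gives, on $H$,
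\begin{equation}\label{eq:diff}
\Phi^*\frac{d\xi}{\eta}=\sqrt{-7}\,\sum_j\big(r_{j+1}r_{j+2}r_{j+4}-r_{j+3}r_{j+5}r_{j+6}\big)\,\Omega=-49\,\Theta\,\Omega,
\end{equation}
where
$$\Theta=(u_1^2u_5+u_2^2u_3+u_4^2u_6-u_1u_2u_4)-(u_6^2u_2+u_5^2u_4+u_3^2u_1-u_3u_5u_6).$$

{\bf(ii) At most three points of $Z(\FF_5)$ have $t\neq1$.} Such a point comes from a point of $H(\bar\FF_5)$ with all $r_j\neq0$, for which $(r_j^5)_j$ is proportional to $(r_{aj+b})_j$ with $a=\pm5$. After a rotation we have $b=0$. Normalize $r_0=1$. Then $r_j^5=r_{aj}$ and $A-B=1$.

Suppose $a=-5=2$. Then the images under $\psi$ of $(r_j)$ and of $(r_{-j})$ are affine points of $E(\FF_5)$, so both have $\xi=1$. But $\sum_j r_j^2=0$ shows that these two values of $\xi$ add up to $-1$, a contradiction.

So $a=5$, and the $u_k$ lie in $\FF_5$. Then $(\prod_j r_j)^2=A^7-B^7=3B^2+3B+1$ is a square in $\FF_5$, which excludes $B=1$ and $B=3$. Since $5$ generates $\FF_7^\times$, the point is determined by $B$ and the choice of the square root $r_1$. This leaves at most six points of $H$. The reflection $j\mapsto-j$ permutes them freely, since a fixed point would also fall under the case $a=2$. They therefore give at most three points of $Z$.

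{\bf(iii) Three rational points.} We describe points of $H$ by the polynomial $\sum u_kT^k$. Let $y^7=-2$ and $w=yT^2$, and put
$$P_1=T^4,\qquad P_2=7T^4-2\sum_{k=0}^6T^k,\qquad P_3=2+2w-w^2-2w^3-w^5.$$
Their squares are $T$, $49T$ and $-7(w^4+2w^3)$, so they lie on $H$. The conjugates of $P_3$ form a $\boldsymbol\mu_7$-orbit. Hence all three give rational points of $Z$.

The points $P_1$ and $P_2$ lie over $t=\infty$. At $P_3$ we have $x=-y/2$ and $x^7=1/64$, so
$$t=65^2/2^8=1+63^2/2^8\equiv0\pmod5.$$
Modulo $5$, the point $P_1$ is fixed by $\boldsymbol\mu_7$ and $P_2$ is not. So the three reductions in $Z(\FF_5)$ are distinct, and they exhaust the points counted in (ii).

{\bf(iv) $\Phi$ is \'etale at these three points modulo $5$.} Near each $P_i$ all $r_j$ are units, and $B/A$ is an \'etale coordinate on $H$. We have $\Theta(P_2)=-98$ and $\Theta(P_3)=28$, so the claim for $P_2$ and $P_3$ follows from \eqref{eq:diff}.

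Near $P_1$, the curve $H$ is parametrized by $T^4\sqrt{1+4zT^{-2}}$, with $A=1$ and $B=-4z$. Here $z^7$ is a local parameter on $Z$. Modulo $z^7$,
$$(u_4,u_2,u_0,u_5,u_3,u_1,u_6)\equiv(1,\,2z,\,-2z^2,\,4z^3,\,-10z^4,\,28z^5,\,-84z^6),$$
so $\Theta\equiv-196z^6$. Hence \eqref{eq:diff} is a unit of $\ZZ_5[[z]]$ times $d(z^7)$, as required.

Finally, let $P\in Z(\QQ)$ satisfy $t(P)\not\equiv1\bmod5$. It has the same reduction as some $P_i$. By (i) we get $\Phi(P)=\Phi(P_i)$, and by (iv) this forces $P=P_i$.
\Endproof

\begin{prop}\label{prop:noroot}
If $F_s$ has no rational root, then $\rho_2^{(s)}$ has Zariski dense image.
\end{prop}

\proof
The image modulo $2$ contains $7{:}3$, and this group lifts through the pro-$2$ kernel of reduction. By Lem.~\ref{lem:criterion} it suffices to prove absolute irreducibility.

Under $7{:}3$ we have $\Lambda\otimes\bar\QQ_2=L\oplus U^+\oplus U^-$, a sum of three non-isomorphic irreducible modules. An element of order $7$ fixes the line $L$, which is defined over $\QQ_2$. It has the eigenvalues $\zeta^{\pm1},\zeta^{\pm2},\zeta^{\pm4}$ on $U^\pm$. Conjugating it into the diagonal torus of $G_2$ identifies $U^+$ and $U^-$ with the spans of $e_1,e_2,e_3$ and of $e_1',e_2',e_3'$, in some order. So both are isotropic, and the cross product defined by $f$ and $Q$ satisfies $U^\pm\times U^\pm=U^\mp$.

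Suppose that $\rho_2^{(s)}$ is reducible over $\bar\QQ_2$. Passing to an orthogonal complement if necessary, we see that one of $L,U^+,U^-$ is stable. If $U^+$ or $U^-$ is stable, then both are. In every case $L^\perp=U^+\oplus U^-$ is stable.

Choose a primitive linear form on $\Lambda_2$ vanishing on $L^\perp$. Its reduction modulo $2$ is invariant under a $7$-cycle, so it is odd on every $v_j$. Its reduction modulo $4$ is thus a point of $\mathcal T$ fixed by $G_\QQ$. By Lem.~\ref{lem:mod4} and Prop.~\ref{prop:points}, we get $\nu_q(s-1)>0$ for $q=5$ or $q=3$. Prop.~\ref{prop:unipotent} now contradicts the reducibility.
\Endproof

\subsection{The remaining fibres.}

\noindent{\bf Proof of Thm.~\ref{thm:dense}:}
By Prop.~\ref{prop:noroot} we may assume that $F_s$ has a rational root $a/b$, written in lowest terms. It is the only one. Put
$$C(a,b)=a^3+a^2b-2ab^2-b^3.$$
This number is odd and prime to $b$. It is not divisible by $49$, because $c(Y+2)=Y^3+7Y^2+14Y+7$. If it has a prime factor $q\neq7$, then $\nu_q(s-1)>0$ and $a/b\not\equiv2\bmod q$, so Prop.~\ref{prop:unipotent} applies.

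Otherwise $C(a,b)\in\{\pm1,\pm7\}$. The solutions of these Thue equations are known (for the value $1$ since Ljunggren and Baulin; see \cite{Ho11} for both). They are given by
$$a/b\in\Big\{\infty,\ \pm2,\ 0,\ -\tfrac49,\ 1,\ -1,\ -\tfrac95,\ -\tfrac13,\ -\tfrac12,\ -\tfrac32,\ \tfrac54\Big\}.$$
The first three values lie over $\infty,1,0$. The others give the list \eqref{eq:nine}, in that order. By Lem.~\ref{lem:mod3} and \ref{lem:criterion}, it remains to show in these nine cases that the Galois group of $R_s$ contains $2^3{:}7$. With $\lambda=27(s-1)/4$ we have
\begin{align*}
R_s={}&w^9+12w^8+78w^7+322w^6+924w^5+1848w^4+2548w^3\\
&+2232w^2+1080w+216+\lambda(4w^2+13w+32).
\end{align*}

{\bf(i) The first eight values.} Here $\kappa=-\nu_2(\lambda)$ is $3$, $4$ or $11$. By the Newton polygon, $R_s$ has a root $\omega\in\bar\QQ_2$ of valuation $-\kappa/8$. Put $\epsilon=2-\kappa/8\le13/8$. In $\omega^{-9}R_s(\omega z)$, the coefficient $\beta$ of $z^2$ has valuation $\epsilon$. All coefficients other than those of $z^9$, $z^2$ and $z$ have larger valuation. Since $z=1$ is a root, we get
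$$\omega^{-9}R_s(\omega z)\equiv z\big(z^8-1+\beta(z-1)\big)\equiv(1+u)(u^8+70u^4+\beta u),\qquad z=1+u,$$
modulo elements of valuation $>\epsilon$. As $\nu_2(70)=1>4\epsilon/7$, there are seven roots $u$ of valuation $\epsilon/7$. This valuation is $13/56$, $3/14$ or $5/56$.

So the inertia group at $2$ has order divisible by $14$. Its wild subgroup is then a nontrivial $2$-group normalized by an element of order $7$. In ${\rm P\Gamma L}_2(8)$, these generate a Borel subgroup of $\PSL_2(8)$.

{\bf(ii) The last value.} Here $\lambda=-3^4/2^{18}$. The $2$-adic Newton polygon has a segment of slope $16/7$, so the Galois group contains a $7$-cycle. The polynomials $m$ and $n$ are coprime modulo $3$. Hence every root $w\in\bar\QQ_3$ satisfies $\nu_3(m(w))=4/3$, and all Galois orbits have length divisible by $3$.

The Galois group is therefore transitive and contains a $7$-cycle. So it is primitive, and by Jordan's theorem it is triply transitive. Hence it contains $\PSL_2(8)$.
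\Endproof

\section{Other primes and the motivic Galois group}

Fix $s\in\QQ\setminus\{0,1\}$, and fix $\ell_0\in\{2,3\}$ such that $\rho_{\ell_0}^{(s)}$ has Zariski dense image. Since $G_2$ is simple, this image is open in $G_2(\QQ_{\ell_0})$.

We use two facts valid for $\ell\geq5$. First, a closed subgroup of $G_2(\ZZ_\ell)$ that maps onto $G_2(\FF_\ell)$ is the whole group \cite{We96}. Second, by \cite{Kl88} a maximal subgroup of $G_2(\FF_\ell)$ is parabolic, or one of
\begin{equation}\label{eq:maximal}
\SO_4^+(\ell),\qquad\PGL_2(\ell),\qquad\SL_3(\ell).2,\qquad\SU_3(\ell).2,
\end{equation}
or of bounded order. Some Frobenius polynomial of our system has a root that is not a root of unity. So for $\ell\gg0$ the image modulo $\ell$ lies in none of the groups of bounded order.

\subsection{A set of primes of density one.}
An element of $G_2$ has eigenvalues $1,a^{\pm1},b^{\pm1},c^{\pm1}$ with $abc=1$. Call the polynomial with the last six roots its sextic. If the sextic is separable, its Galois group embeds into the Weyl group $W$, which is dihedral of order $12$. Over a finite field, the class of Frobenius in $W$ will be called the type of the element.

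\medskip
\noindent{\bf Proof of Theorem I(ii):}
An element of $G_2(\FF_\ell)$ whose type has order $6$ has an irreducible sextic, and its order divides $\ell^2-\ell+1$. It lies in no parabolic subgroup and in none of the first three groups in \eqref{eq:maximal}. An element whose type has order $3$ has order larger than $3$ and dividing $\ell^2+\ell+1$. It does not lie in the fourth group. So for $\ell\gg0$, the representation $\rho_\ell^{(s)}$ is surjective as soon as both types occur modulo $\ell$. Let $\mathcal L$ be the set of primes at which it is surjective.

We first show that $\mathcal L$ is infinite. The group $G_2(\QQ_{\ell_0})$ has unramified maximal tori corresponding to the elements of order $3$ and $6$ of $W$. The regular elements conjugate into a given torus form an open set which meets every open subgroup. By Chebotarev's theorem, there are thus two separable Frobenius sextics whose splitting fields are unramified at $\ell_0$, with Frobenius at $\ell_0$ of order $3$ and $6$. Chebotarev's theorem for the compositum gives infinitely many $\ell$ with the same behaviour. Almost all of them lie in $\mathcal L$.

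Now take distinct $\ell_1,\dots,\ell_{2k}\in\mathcal L$, so large that every type occurs in each $G_2(\FF_{\ell_i})$. These groups are simple and pairwise non-isomorphic, so $G_\QQ$ maps onto their product. For $i=1,\dots,k$, choose a prime $p_i$ whose Frobenius has the following types: a rotation of order $6$ modulo $\ell_{2i-1}$, a reflection modulo $\ell_{2i}$, and the trivial type modulo the other $\ell_j$.

The Galois group of the product of the $k$ sextics lies in $W^k$. The Frobenius elements at $\ell_{2i-1}$ and $\ell_{2i}$ generate the $i$th factor, so it equals $W^k$. A large prime lies in $\mathcal L$ if its Frobenius in $W^k$ has a coordinate of order $3$ and a coordinate of order $6$. So the complement of $\mathcal L$ has upper density at most $2(5/6)^k$, for every $k$.
\Endproof

\subsection{All large primes.}
We need three published results.
\begin{itemize}
\item[(A)] In a semisimple compatible system, the component group and the semisimple rank of the algebraic monodromy group do not depend on $\ell$ (Serre, resp.\ Hui; see \cite[\S2.5]{Hu23}).
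\item[(B)] In a semisimple compatible system with the properties in Prop.~\ref{prop:descent}(ii), for $\ell\gg0$ every irreducible subrepresentation with monodromy group of type $A$ is residually irreducible \cite[Thm.~1.2]{Hu23}. (The bound on tame inertia weights required there follows from Fontaine--Laffaille theory.)
\item[(C)] Let $\ell>7$ and let $U:G_\QQ\to\SO_3(\bar\QQ_\ell)$ be finitely ramified and crystalline, with distinct Hodge--Tate weights in an interval of length at most $\ell-2$. If $U$ is residually irreducible over $\QQ(\zeta_\ell)$, then it becomes automorphic over some totally real field \cite[Cor.~4.5.2 and Lem.~1.4.3]{BGGT}. In particular, its Frobenius traces over that field lie in a fixed number field.
\end{itemize}

\noindent{\bf Proof of Theorem II:}
Let $G$ be the Zariski closure over $\bar\QQ_\ell$ of the image of $\rho_\ell^{(s)}$. Apply (A) to the semisimplifications and compare with $\ell_0$. We find that $G$ is connected and that its reductive quotient has semisimple rank $2$. So $G$ lies in no proper parabolic subgroup, and is therefore reductive. Hence $G$ is $G_2$, $\SL_3$ or $\SO_4$, and every $\rho_\ell^{(s)}$ is semisimple.

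{\bf(i) Exclusion of $\SO_4$.} Suppose $G=\SO_4$ with $\ell$ large. The two simple factors of ${\rm Lie}(G)$ are three-dimensional orthogonal subrepresentations of $(\rho_\ell^{(s)})^{\otimes2}$. By Prop.~\ref{prop:descent}(iii) one of them, say $U$, has a nonzero Hodge--Tate weight. Its three weights are then distinct.

Apply (B) to the system $(\rho_\ell^{(s)})^{\otimes4}$. It shows that the five-dimensional constituent of ${\rm Sym}^2U$ is residually irreducible. So the residual image of $U$ is a non-solvable subgroup of $\PGL_2(\bar\FF_\ell)$. By Dickson's classification, its commutator subgroup is irreducible in dimension $3$. By (C) there are number fields $K$ and $K'$ such that the Frobenius traces of $U$ over $K$ lie in $K'$. Each of these traces is $1+\tau+\tau^{-1}$, where $\tau$ is the value of a root of $G_2$ on the Frobenius class.

Choose a large $\ell'\in\mathcal L$ that splits completely in $K'$. Then $G_K$ still maps onto $G_2(\FF_{\ell'})$. Take a Frobenius element of $G_K$ whose image generates a torus of order $\ell'^2+\ell'+1$. Modulo $\ell'$, the value $\tau$ then lies in $\FF_{\ell'^3}$ and has order at least $(\ell'^2+\ell'+1)/3$. Hence it does not lie in $\FF_{\ell'^2}$. This contradicts $\tau+\tau^{-1}\in\FF_{\ell'}$.

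{\bf(ii) Condition (b).} For $\ell\neq q$, the group $G$ contains a unipotent element with blocks $3,2,2$, by Lem.~\ref{lem:inertia}. Every element of $\SL_3$ has a Jordan block of size $1$. So $G=G_2$ for $\ell\gg0$.

{\bf(iii) Condition (a).} Here $p$ generates $\FF_7^\times$. By Lem.~\ref{lem:inertia}(ii), the decomposition group at $p$ acts modulo $\ell$ with absolutely irreducible constituents of dimensions $1$ and $6$. It also contains an element of order $7$ which is conjugate to its square. So it lies in no parabolic subgroup and in none of $\SO_4^+(\ell)$, $\PGL_2(\ell)$, $\SL_3(\ell)$, $\SU_3(\ell)$.

Suppose that $\ell$ is large and $\rho_\ell^{(s)}$ is not surjective. Then the image modulo $\ell$ lies in $\SL_3(\ell).2$ or $\SU_3(\ell).2$, and acts on the invariant line by a nontrivial quadratic character $\varepsilon_\ell$. By Fontaine--Laffaille theory, $\varepsilon_\ell$ is a bounded power of the cyclotomic character on inertia at $\ell$. Being quadratic, it is unramified at $\ell$ for $\ell\gg0$. So only finitely many characters $\varepsilon_\ell$ can occur.

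If one character $\varepsilon$ occurred for infinitely many $\ell$, then $-1$ would be a root of the polynomial of every Frobenius element with $\varepsilon=-1$. But these elements are Zariski dense in $G_2$ under $\rho_{\ell_0}^{(s)}$, because $G_2$ is connected. So $\rho_\ell^{(s)}$ is surjective for $\ell\gg0$.
\Endproof

\subsection{The motives $M_s$.}

\noindent{\bf Proof of the Corollary:}
We work in Andr\'e's semisimple Tannakian category of motives for motivated cycles over $\QQ$ \cite{An96}. The upper bound is the argument with the fixed part used in \cite{An96}, \cite{DR10} and \cite{DS}, applied to $\mathcal H$ in place of $\mathcal V$.

By its definition in Sect.~\ref{sect:basic}, the fibre $\mathcal H_s\cong\Lambda\otimes\QQ^6$ is the Betti realization of a submotive of $\mathfrak h^6(X_s)$. Let $\mathcal G$ be the motivic Galois group of this submotive. Choose a smooth projective compactification over $\QQ$ of the $k$th fibre power of $X\to S$. By Deligne's theorem of the fixed part, the monodromy invariants in $\mathcal H_s^{\otimes k}$ are the classes in $\mathcal H_s^{\otimes k}$ that come from this compactification. So they form a submotive, and $\mathcal G$ preserves them.

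The group $G_2$ is reductive and orthogonal, so it is the pointwise stabilizer of these spaces of invariants. Hence $\mathcal G$ normalizes $G_2$, that is, $\mathcal G\subset G_2\times\GL_6$. The first projection is a representation of $\mathcal G$ on $\Lambda\otimes\QQ$. It defines a motive $M_s$. By the construction in Prop.~\ref{prop:descent}, its $\ell$-adic realization is $\rho_\ell^{(s)}$.

The motivic Galois group of $M_s$ is thus contained in $G_2$. It contains the group of $M_s$ over $\bar\QQ$, as well as the corresponding groups for absolute Hodge cycles. Over $\QQ_{\ell_0}$, each of these contains the image of an open subgroup of $G_\QQ$ under $\rho_{\ell_0}^{(s)}$. This image is Zariski dense by Thm.~\ref{thm:dense}, so all these groups equal $G_2$.
\Endproof

\begin{thebibliography}{BGGT14}

\bibitem[And96]{An96}
Y.~Andr\'e. Pour une th\'eorie inconditionnelle des motifs. {\sl Publ. Math. IHES} 83 (1996), 5--49.

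\bibitem[Asc87]{As87}
M.~Aschbacher. Chevalley groups of type $G_2$ as the group of a trilinear form. {\sl J. Algebra} 109 (1987), 193--259.

\bibitem[BGGT14]{BGGT}
T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor. Potential automorphy and change of weight. {\sl Ann. of Math.} 179 (2014), 501--609.

\bibitem[CT12]{CT12}
A.~Cadoret and A.~Tamagawa. A uniform open image theorem for $\ell$-adic representations, I. {\sl Duke Math. J.} 161 (2012), 2605--2634.

\bibitem[CG13]{CG13}
F.~Calegari and T.~Gee. Irreducibility of automorphic Galois representations of $\GL(n)$, $n$ at most $5$. {\sl Ann. Inst. Fourier} 63 (2013); with erratum, arXiv:1104.4827.

\bibitem[Cre97]{Cr97}
J.~E.~Cremona. {\sl Algorithms for Modular Elliptic Curves}, 2nd ed., Table 1. Cambridge University Press, 1997.

\bibitem[Dai26]{Dai26}
B.~Dai. Irreducibility of polarized automorphic Galois representations of type $G_2$. arXiv:2611.39157.

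\bibitem[DR10]{DR10}
M.~Dettweiler and S.~Reiter. Rigid local systems and motives of type $G_2$, with an appendix by M.~Dettweiler and N.~M.~Katz. {\sl Compositio Math.} 146 (2010), 929--963.

\bibitem[DS]{DS}
M.~Dettweiler and J.~Schmidt. Rigid $G_2$-representations and motives of type $G_2$. arXiv:1103.5883.

\bibitem[Elk98]{El98}
N.~D.~Elkies. Shimura curve computations. In {\sl Algorithmic Number Theory (ANTS-III)}, Lecture Notes in Comput. Sci. 1423, 1--47. Springer, 1998.

\bibitem[Hos11]{Ho11}
A.~Hoshi. On correspondence between solutions of a family of cubic Thue equations and isomorphism classes of the simplest cubic fields. {\sl J. Number Theory} 131 (2011), 2135--2150.

\bibitem[Hui23]{Hu23}
C.~Y.~Hui. Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations. {\sl J. London Math. Soc.} 108 (2023); arXiv:2208.04002.

\bibitem[Kat96]{Ka96}
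N.~M.~Katz. {\sl Rigid Local Systems}. Ann. of Math. Studies 139. Princeton University Press, 1996.

\bibitem[Kle88]{Kl88}
P.~B.~Kleidman. The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups. {\sl J. Algebra} 117 (1988), 30--71.

\bibitem[Laf02]{La02}
L.~Lafforgue. Chtoucas de Drinfeld et correspondance de Langlands. {\sl Invent. Math.} 147 (2002), 1--241.

\bibitem[LP92]{LP92}
M.~Larsen and R.~Pink. On $\ell$-independence of algebraic monodromy groups in compatible systems of representations. {\sl Invent. Math.} 107 (1992), 603--636.

\bibitem[Maz78]{Ma78}
B.~Mazur. Rational isogenies of prime degree. {\sl Invent. Math.} 44 (1978), 129--162.

\bibitem[Rob14]{Ro}
D.~P.~Roberts. Division polynomials with Galois group $SU_3(3).2\cong G_2(2)$. arXiv:1411.7015.

\bibitem[Sco77]{Sc77}
L.~L.~Scott. Matrices and cohomology. {\sl Ann. of Math.} 105 (1977), 473--492.

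\bibitem[Ser94]{Se94}
J.-P.~Serre. Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $\ell$-adiques. {\sl Proc. Sympos. Pure Math.} 55 (1994), 377--400.

\bibitem[Wei96]{We96}
T.~Weigel. On the profinite completion of arithmetic groups of split type. In {\sl Lois d'alg\`ebres et vari\'et\'es alg\'ebriques}, Travaux en Cours 50, 79--101. Hermann, 1996.

\bibitem[Yun14]{Yu14}
Z.~Yun. Motives with exceptional Galois groups and the inverse Galois problem. {\sl Invent. Math.} 196 (2014), 267--337.

\end{thebibliography}

\end{document}
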